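\documentclass[11pt,leqno]{article}

\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{{\rr}^n}}
\def\az{\alpha}
\def\ls{\lesssim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the characterization of the global Gaussian Lipschitz space
\footnotetext{\hspace{-0.22cm}2020 {\it Mathematics Subject Classification}.
Primary 26A16; Secondary 46E35, 47D07.
\endgraf {\it Key words and phrases}.
Gaussian Lipschitz space, Mehler's formula, subordination.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.}
The global Gaussian Lipschitz space is defined through the Ornstein-Uhlenbeck
Poisson integral. Liu and Sj\"ogren described it by a pointwise continuity
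condition, using sharp estimates of the Poisson kernel and its derivatives.
We give a short, self-contained proof of their theorem that avoids those
estimates. The regularity in the radial direction comes from one integration
by parts in the subordination formula.
\end{minipage}
\end{center}

\section{Introduction and main result}

Let $d\gamma(u)=\pi^{-n/2}e^{-|u|^2}\,du$ be the Gaussian measure in $\rn$,
$n\ge1$. The \emph{Ornstein-Uhlenbeck semigroup}, whose generator is
$\frac12\Delta-x\cdot\nabla$, is given by Mehler's formula
\begin{equation}\label{mehler}
T_sf(x)=\int_\rn f(e^{-s}x+\sigma u)\,d\gamma(u),
\qquad \sigma=\sqrt{1-e^{-2s}},\quad s>0.
\end{equation}
Subordination produces the \emph{Ornstein-Uhlenbeck Poisson semigroup}
\begin{equation}\label{sub}
P_tf(x)=\int_0^\infty k_t(s)\,T_sf(x)\,ds,
\qquad k_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)},\quad t>0.
\end{equation}

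Fix $\az\in(0,1)$. In analogy with the Euclidean theory \cite[Sect.~V.4]{S},
Gatto and Urbina \cite{GU} studied the bounded functions $f$ such that
\begin{equation}\label{lip}
\|t\partial_tP_tf\|_{L^\infty}\le At^\az,\qquad t>0.
\end{equation}
Liu and Sj\"ogren found a pointwise description of these functions in
\cite{LS1}, and in \cite{LS2} they replaced boundedness by the growth condition
\begin{equation}\label{growth}
\int_\rn |f(z)|\,w(z)\,dz<\infty,
\qquad w(z)=\frac{e^{-|z|^2}}{\sqrt{\ln(e+|z|)}}.
\end{equation}
This condition is due to Garrig\'os, Hartzstein, Signes, Torrea and Viviani
\cite{GHSTV}, who showed that it is exactly what is needed for the Poisson
integral to converge absolutely. It does not imply that $f\in L^1(\gamma)$.

\begin{defn}[\cite{LS2}]
The global Gaussian Lipschitz space $\mathrm{GGLip}_\az$ consists of the
measurable functions $f$ for which \eqref{growth} holds and \eqref{lip} holds
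with some $A>0$. The infimum of these $A$ is denoted by
$\|f\|_{\mathrm{GGLip}_\az}$.
\end{defn}

The continuity condition involves a distance on each line through the origin.
For a unit vector $\omega$ and $a,b\in\rr$, set
\begin{equation}\label{d}
d(a\omega,b\omega)=\left|\int_a^b\frac{d\xi}{1+|\xi|}\right|.
\end{equation}
Given $x,y\in\rn$, let $y_x$ be the orthogonal projection of $y$ on $\rr x$,
with the convention $y_x=y$ if $x=0$, and let $y_x'=y-y_x$. Thus
\[
d(x,y_x)=\bigl|\ln(1+|x|)-\mathrm{sgn}(x\cdot y)\ln(1+|y_x|)\bigr|,
\]
where $\mathrm{sgn}\,0=1$. Our aim is a new proof of the main theorem of
\cite{LS2}.

\begin{thm}[Liu and Sj\"ogren]\label{main}
For $0<\az<1$ and a measurable function $f$ in $\rn$, these two statements are
equivalent:
\begin{enumerate}
\item[\rm(i)] $f$ satisfies \eqref{growth} and belongs to $\mathrm{GGLip}_\az$;
\item[\rm(ii)] $f$ can be modified on a null set so that, for some $K>0$,
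\begin{equation}\label{cont}
|f(x)-f(y)|\le K\min\bigl\{|x-y|^\az,\;d(x,y_x)^{\az/2}+|y_x'|^\az\bigr\},
\qquad x,y\in\rn.
\end{equation}
\end{enumerate}
The infimum of these $K$ is comparable to $\|f\|_{\mathrm{GGLip}_\az}$, with
constants depending only on $n$ and $\az$.
\end{thm}

The only earlier proof known to us is that of \cite{LS2}. It starts from a
pointwise bound for the Poisson kernel and its first derivatives by a sum of
four kernels, and from another four-term bound for the radial derivative
\cite[Theorems~1.2--1.4]{LS1}. The first bound is then sharpened, a formula for
mixed derivatives of $P_tf$ is justified by further kernel estimates, and the
convergence theorem of \cite{GHSTV} is invoked.

We need none of these results. The idea is that $\partial_s+x\cdot\nabla_x$
annihilates the point $e^{-s}x$ in Mehler's formula. Up to a harmless error,
the radial derivative $x\cdot\nabla_x$ is therefore a derivative in $s$, and in
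\eqref{sub} it can be moved to the scalar function $k_t$. This gives the
required modulus of continuity for Poisson integrals of bounded functions,
with no division into regions. We apply it to the bounded functions $P_tf-f$
and sum a geometric series. The pointwise bounds of \cite{LS1}, which have an
interest of their own, are not recovered in this way.

\begin{rem}\rm
The closest earlier work, apart from \cite{LS1,LS2}, is that of Da Prato and
Lunardi \cite{DL}; see also \cite{Lu}. They showed that a bounded continuous
function satisfies $\|T_sf-f\|_{L^\infty}=O(s^{\az/2})$ precisely when it is
$\az$-H\"older continuous and
$\|f(e^{-s}\cdot)-f\|_{L^\infty}=O(s^{\az/2})$. Our proof of
$\rm(ii)\Rightarrow(i)$ uses their separation of Mehler's formula into a
dilation and a translation, together with differentiation of $k_t$ as in
\cite{GU}. In the converse, the comparison of $f$ with $P_tf$ at a suitable
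scale is the classical scheme of \cite[Sect.~V.4]{S}, also followed in
\cite{LS1,LS2}.
\end{rem}

Section~2 contains the one pointwise kernel estimate that we use, which is
local in $x$. In Section~3 we treat bounded functions and the limits of $P_tf$
at $t=0$ and $t=\infty$. Theorem~\ref{main} follows in Section~4.

\medskip

\noindent\textbf{Notation.}
By $X\ls Y$ we mean that $X\le CY$ with $C=C(n,\az)$, and $X\simeq Y$ means that
$X\ls Y\ls X$. Dependence on other parameters is shown by subscripts. Results
from \cite{LS1,LS2} are numbered as in the arXiv versions.

\section{The Mehler and Poisson kernels}

The operators $T_s$ and $P_t$ have the kernels
\begin{gather*}
M_s(x,z)=\pi^{-n/2}\sigma^{-n}e^{-|u|^2},
\qquad\text{where}\quad u=\frac{z-e^{-s}x}{\sigma},\\
P_t(x,z)=\int_0^\infty k_t(s)M_s(x,z)\,ds.
\end{gather*}
Both are positive probability densities in $z$, and
$M_s(x,z)\,dz=d\gamma(u)$. We recall that the semigroup law
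$P_tP_\tau g=P_{t+\tau}g$ holds everywhere for measurable $g\ge0$, since
$T_sT_{s'}=T_{s+s'}$ and $k_t*k_\tau=k_{t+\tau}$. By scaling,
\begin{equation}\label{mom}
\int_0^\infty s^\beta k_t(s)\,ds=C_\beta\,t^{2\beta}<\infty,
\qquad -\infty<\beta<1/2.
\end{equation}

Let $D=\partial_s+x\cdot\nabla_x$. Then $D(e^{-s}x)=0$ and
$D\sigma=e^{-2s}/\sigma$, and so
\begin{equation}\label{der}
\nabla_xM_s=2\,\frac{e^{-s}}{\sigma}\,u\,M_s,
\qquad
DM_s=\frac{e^{-2s}}{\sigma^2}\,(2|u|^2-n)\,M_s.
\end{equation}

The next lemma serves only to handle the weak hypothesis \eqref{growth}. Its
first inequality is known from \cite{GHSTV}, and the second is a variant of one
in \cite[Lemma~3.2]{LS2}. We reduce both to the same integral.

\begin{lem}\label{local}
For $|x|\le R$ and $z\in\rn$,
\begin{align}
P_t(x,z)&\le C_{R,t}\,w(z), && t>0,\label{size}\\
|\nabla_xP_t(x,z)|&\le C_R\,t^{-1}w(z), && t\ge1.\label{decay}
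\end{align}
\end{lem}

\begin{proof}
Put $\ell=\ln(e+|z|)$ and $v=e^{\ell-s}=e^{-s}(e+|z|)$. Expanding the squares
and using $\sigma\le1$ and $a^2\ge a-1$, we get
\[
|u|^2=|z|^2-|x|^2+\sigma^{-2}|x-e^{-s}z|^2\ge|z|^2+v-C_R.
\]
Further, $e^{-s}|u|\le(1+R)v/\sigma$. In view of \eqref{der}, this gives
\begin{equation}\label{M}
M_s\le C_R\,\sigma^{-n}e^{-|z|^2}e^{-v},
\qquad
|\nabla_xM_s|\le C_R\,\sigma^{-n-2}e^{-|z|^2}\,ve^{-v}.
\end{equation}
Since $\sigma^2\simeq\min\{1,s\}$, the powers of $\sigma$ are absorbed by the
exponential factor in $k_t$. Indeed, $\sigma^{-n}k_t(s)\le C_t(1+s)^{-3/2}$ for
$t>0$, and for $t\ge1$
\[
t\,\sigma^{-n-2}k_t(s)
\simeq\sigma^{-n-2}s^{-1/2}\,\frac{t^2}{s}\,e^{-t^2/(4s)}
\ls\sigma^{-n-2}s^{-1/2}e^{-1/(8s)}\ls(1+s)^{-1/2}.
\]
Thus it suffices to bound the integrals
\[
I=\int_0^\infty(1+s)^{-3/2}e^{-v}\,ds
\qquad\text{and}\qquad
J=\int_0^\infty(1+s)^{-1/2}\,ve^{-v}\,ds
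\]
by $C\ell^{-1/2}$. As $ve^{-v}=\partial_s(e^{-v})$, an integration by parts
shows that $J\le I/2$. For $s<\ell/2$ one has $e^{-v}\le1/v\le e^{-\ell/2}$,
whence
\[
I\le2e^{-\ell/2}+\int_{\ell/2}^\infty s^{-3/2}\,ds\ls\ell^{-1/2}.\qedhere
\]
\end{proof}

Suppose that $f$ satisfies \eqref{growth}. By \eqref{size}, $P_t|f|$ is finite
everywhere, so \eqref{sub} and the semigroup law hold for $f$ by Fubini's
theorem. The majorants in \eqref{M} do not depend on $x$ for $|x|\le R$, so
$P_tf$ is continuous by dominated convergence. Finally,
$|\partial_tk_t|\ls a^{-1}k_{a/2}$ for $t\ge a>0$ (compare
\cite[Lemma~3.1]{LS2}). Hence $P_tf(x)$ is continuously differentiable in $t$,
and \eqref{sub} may be differentiated in $t$ under the integral sign.

\section{Auxiliary lemmas}

Define
\[
\rho(x,y)=\min\bigl\{|x-y|,\;d(x,y_x)^{1/2}+|y_x'|\bigr\}.
\]
Then $\rho(x,y)>0$ for $x\ne y$, and $\rho(x,y)^\az$ is at most the minimum in
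\eqref{cont}. The following lemma is the main step. The gradient bounds in its
proof are those of \cite[Proposition~3.1]{LS1}, where they are obtained by
integrating the pointwise estimates of the kernel.

\begin{lem}\label{bounded}
If $g$ is bounded and measurable, then
\[
|P_tg(x)-P_tg(y)|\ls\frac{\rho(x,y)}{t}\,\|g\|_{L^\infty},
\qquad x,y\in\rn,\quad t>0.
\]
\end{lem}

\begin{proof}
Assume that $|g|\le1$. We have $\sigma^2/e^{-2s}=e^{2s}-1\ge\max\{s,s^2\}$.
Integrating \eqref{der} against $g(z)\,dz$, we thus obtain
\[
|\nabla T_sg|\ls\min\{s^{-1/2},s^{-1}\},
\qquad |DT_sg|\ls s^{-1}.
\]
The first of these bounds and \eqref{mom} yield
\begin{equation}\label{grad}
|\nabla P_tg|\ls\min\{t^{-1},t^{-2}\}.
\end{equation}
For the radial derivative, write $x\cdot\nabla=D-\partial_s$ and integrate by
parts:
\[
x\cdot\nabla P_tg(x)
=\int_0^\infty\bigl[k_t(s)\,DT_sg(x)+\partial_sk_t(s)\,T_sg(x)\bigr]\,ds.
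\]
No boundary terms appear, because $|T_sg|\le1$ and $k_t$ vanishes at $0$ and at
$\infty$. Since $\partial_sk_t=\bigl(t^2/(4s^2)-3/(2s)\bigr)k_t$, it follows
from \eqref{mom} that
\begin{equation}\label{rad}
|x\cdot\nabla P_tg(x)|
\ls\int_0^\infty\Bigl(\frac1s+\frac{t^2}{s^2}\Bigr)k_t(s)\,ds\ls t^{-2}.
\end{equation}

By \eqref{grad} and \eqref{rad}, for each unit vector $\omega$,
\[
(1+|\xi|)\,\Bigl|\frac{d}{d\xi}P_tg(\xi\omega)\Bigr|\ls t^{-2},
\qquad\xi\in\rr.
\]
Now \eqref{d} and the bound $|P_tg|\le1$ imply
\[
|P_tg(x)-P_tg(y_x)|\ls\min\{1,\;t^{-2}d(x,y_x)\}\le t^{-1}d(x,y_x)^{1/2}.
\]
From \eqref{grad} we also have $|P_tg(y_x)-P_tg(y)|\ls t^{-1}|y_x'|$ and
$|P_tg(x)-P_tg(y)|\ls t^{-1}|x-y|$. These three inequalities give the lemma.
\end{proof}

\begin{lem}\label{limits}
Assume that $f$ satisfies \eqref{growth}. Then
\begin{enumerate}
\item[\rm(a)] $P_tf(x)-P_tf(y)\to0$ as $t\to\infty$, for all $x,y\in\rn$;
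\item[\rm(b)] $P_{t_j}f\to f$ almost everywhere, for some sequence $t_j\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|x|,|y|\le R$ and $t\ge1$, then \eqref{decay} gives
$|P_t(x,z)-P_t(y,z)|\le C_R\,t^{-1}w(z)$, and (a) follows.

For (b), consider the probability measure $d\mu(z)=P_1(0,z)\,dz$. It has a
positive density, and $f\in L^1(\mu)$. If $0<t\le1$, then $k_{1+t}\le2k_1$, so
that
\[
\|P_tg\|_{L^1(\mu)}\le P_{1+t}|g|(0)\le2P_1|g|(0)=2\|g\|_{L^1(\mu)},
\qquad g\in L^1(\mu).
\]
When $g$ is bounded and continuous, \eqref{mehler} shows that
$P_tg=\int_0^\infty k_1(s)\,T_{t^2s}g\,ds$ tends to $g$ pointwise and boundedly
as $t\to0$. Such functions are dense in $L^1(\mu)$. Hence $P_tf\to f$ in
$L^1(\mu)$, which implies (b).
\end{proof}

\section{Proof of Theorem \ref{main}}

$\rm(i)\Longrightarrow(ii)$:
Let $f$ satisfy \eqref{growth}, and \eqref{lip} with the constant $A$.
Integration of \eqref{lip} gives
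\[
|P_tf-P_\tau f|\le At^\az/\az,\qquad 0<\tau<t,
\]
almost everywhere, and then everywhere by continuity. So $P_\tau f$ converges
uniformly as $\tau\to0$, and by Lemma~\ref{limits}(b) the limit equals $f$
almost everywhere. We replace $f$ by this limit. The functions $g_t=P_tf-f$
then satisfy
\begin{equation}\label{gt}
|g_t(x)|\le At^\az/\az,\qquad x\in\rn,\quad t>0.
\end{equation}

Take $x\ne y$, and write $\rho=\rho(x,y)$ and $F(t)=P_tf(x)-P_tf(y)$. Since
$P_{2t}f-P_tf=P_tg_t$, Lemma~\ref{bounded} and \eqref{gt} show that
\[
|F(2t)-F(t)|\ls A\rho\,t^{\az-1}.
\]
By Lemma~\ref{limits}(a), $F(t)\to0$ as $t\to\infty$, and therefore
\[
|F(\rho)|\le\sum_{j=0}^\infty|F(2^{j+1}\rho)-F(2^j\rho)|
\ls A\rho^\az\sum_{j=0}^\infty2^{j(\az-1)}\ls A\rho^\az.
\]
Using \eqref{gt} once more, we conclude that
\[
|f(x)-f(y)|\le|g_\rho(x)|+|F(\rho)|+|g_\rho(y)|\ls A\rho^\az.
\]
Thus \eqref{cont} holds with some $K\ls A$.

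\medskip

\noindent$\rm(ii)\Longrightarrow(i)$:
Since
\[
d(x,e^{-s}x)=\ln\frac{1+|x|}{1+e^{-s}|x|}\le s,
\]
condition \eqref{cont} implies that for all $x,h\in\rn$ and $s>0$,
\begin{equation}\label{two}
|f(x+h)-f(x)|\le K|h|^\az,
\qquad
|f(e^{-s}x)-f(x)|\le Ks^{\az/2}.
\end{equation}
In particular $|f(z)|\le|f(0)|+K|z|^\az$, so that \eqref{growth} holds.
Inserting \eqref{two} in Mehler's formula and using $\sigma^2\le2s$, we find
\[
|T_sf(x)-f(x)|
\le\int_\rn K|\sigma u|^\az\,d\gamma(u)+Ks^{\az/2}\ls Ks^{\az/2}.
\]
Now $\int_0^\infty k_t\,ds=1$ and $t\partial_tk_t=\bigl(1-t^2/(2s)\bigr)k_t$.
Consequently,
\begin{align*}
|t\partial_tP_tf(x)|
&=\left|\int_0^\infty t\partial_tk_t(s)\,[T_sf(x)-f(x)]\,ds\right|\\
&\ls K\int_0^\infty\Bigl(1+\frac{t^2}{s}\Bigr)s^{\az/2}k_t(s)\,ds\ls Kt^\az,
\end{align*}
by \eqref{mom}, which applies because $\az/2<1/2$. This is \eqref{lip} with
some $A\ls K$.

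The bounds $K\ls A$ and $A\ls K$ obtained in the two parts give the equivalence
of the norms, and Theorem~\ref{main} is proved. \qed

\begin{rem}\rm
The second part used \eqref{cont} only through \eqref{two}. Hence \eqref{two},
which is the condition of \cite{DL} without boundedness, also characterizes
$\mathrm{GGLip}_\az$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{DL} G. Da Prato and A. Lunardi,
On the Ornstein-Uhlenbeck operator in spaces of continuous functions,
J. Funct. Anal. 131 (1995), 94--114.

\bibitem{GHSTV} G. Garrig\'os, S. Hartzstein, T. Signes, J. L. Torrea and
B. Viviani, Pointwise convergence to initial data of heat and Laplace
equations, Trans. Amer. Math. Soc. 368 (2016), 6575--6600.

\bibitem{GU} A. E. Gatto and W. O. Urbina,
On Gaussian Lipschitz spaces and the boundedness of fractional integrals and
fractional derivatives on them, Quaest. Math. 38 (2015), 1--25;
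arXiv:0911.3962.

\bibitem{LS1} L. Liu and P. Sj\"ogren,
A characterization of the Gaussian Lipschitz space and sharp estimates for the
Ornstein-Uhlenbeck Poisson kernel, Rev. Mat. Iberoam. 32 (2016), 1189--1210;
arXiv:1401.4288.

\bibitem{LS2} L. Liu and P. Sj\"ogren,
On the global Gaussian Lipschitz space,
Proc. Edinb. Math. Soc. 60 (2017), 707--720; arXiv:1504.03554.

\bibitem{Lu} A. Lunardi,
Time regularity for generalized Mehler semigroups, arXiv:2012.12797.

\bibitem{S} E. M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
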